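\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Proj}{\mathbf P}
\newcommand{\Nmin}{N_{\min}}
\newcommand{\Nmax}{N_{\max}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title[Resonant Klein-Gordon systems]{Trilinear estimates and scattering for resonant Klein-Gordon systems in 3d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove small data global existence and scattering in $H^s\times H^{s-1}$, $s\ge 1/2$, for quadratic Klein-Gordon systems on $\R^{1+3}$, assuming only that no mass in an interaction is exactly the sum of the other two. Resonances are thus allowed, and the data need no weights or angular regularity. Neither the condition on the masses nor that on $s$ can be dropped. For the Dirac-Klein-Gordon system we obtain scattering for all positive masses, at every regularity above the charge class. The main tool is a trilinear $L^1$ estimate which requires no trilinear transversality. We derive it from a bilinear $L^2$ estimate comparing concentration at two different times.
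\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{A}

Our subject is the long time behavior of small solutions of the system
\begin{equation}\label{KG}
  (\square+m_j^2)u_j=\sum_{k,l}c_{jkl}u_ku_l
  \qquad\left(t\in\R,\;x\in\R^3;\;\square=\partial_t^2-\Delta\right).
\end{equation}
There are finitely many complex unknowns, the $c_{jkl}$ are constants, and $m_j>0$. Terms containing $\overline{u_k}$ are covered by adjoining the conjugate equations. We also treat the Dirac-Klein-Gordon system
\begin{equation}\label{DKG}
  (-i\partial_t+\alpha\cdot D+M\beta)\psi=\phi\beta\psi,
  \qquad(\square+m^2)\phi=\psi^\dagger\beta\psi,
\end{equation}
where $M,m>0$, $D=-i\nabla$, $\psi$ is $\C^4$-valued and $\phi$ is real. The Dirac matrices $\alpha^1,\alpha^2,\alpha^3,\beta$ are Hermitian, anticommute, and have square $I$.

For smooth, spatially decaying data there is a well developed theory, starting with Klainerman \cite{Kl} and Shatah \cite{Sh}; see \cite{HNW,Ge,IP} for systems. We ask what happens when the data are only small in a Sobolev space. Then no rate of decay is available, and the resonances become decisive.

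Consider three waves with masses $m_0,m_1,m_2$ and signs $\epsilon_j=\pm1$, and put
$$
  \jb\xi_m=\sqrt{m^2+\abs\xi^2},\qquad h_j(\xi)=\epsilon_j\jb\xi_{m_j},\qquad
  \Omega=h_0(\xi_0)+h_1(\xi_1)+h_2(\xi_2).
$$
A \emph{resonance} is a solution of $\xi_0+\xi_1+\xi_2=0$, $\Omega=0$. There are three regimes.

\begin{example}
Each mass is less than the sum of the other two. Then there are no resonances. Schottdorf \cite{Sc} proved small data scattering for \eqref{KG} in $H^s\times H^{s-1}$, $s\ge1/2$, when $2\min m_j>\max m_j$. Bejenaru and Herr \cite{BH} proved it for \eqref{DKG} with $(\psi,\phi)\in H^s\times H^{s+1/2}$, $s>0$, when $2M>m$.
\end{example}

\begin{example}
One mass equals the sum of the other two. We then say that the triple is \emph{at threshold}. Three waves with a common velocity can resonate, and may form bound states of arbitrarily small norm; see section \ref{B:1}.
\end{example}

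\begin{example}\label{A:res}
One mass exceeds the sum of the other two, so that the heavy particle can decay into the light ones. The resonances form a hypersurface. Candy and Herr \cite{CH} proved scattering for \eqref{DKG} with $m>2M$, for data which are small in the charge class ($s=0$) together with more than $7/30$ of an angular derivative. For $m\le2M$ they need only a positive amount of angular regularity.
\end{example}

To our knowledge, the regime of Example \ref{A:res} has remained open for plain Sobolev data, however smooth. Our goal is to settle it.

What is needed is an $L^1(\R^{1+3})$ bound for a product of three waves. The bilinear restriction theory of \cite{Wo,Ta2,Be,CH,Ca} puts the product of two transversal Klein-Gordon waves in $L^p$ for $p>3/2$, and hence the triple product in $L^p$ only for $p>1$. For a quadratic Schr\"odinger equation, Bejenaru, Borges and Chan \cite{BBC} recently reached $L^1$ by trilinear restriction theory. This requires the three normals to be linearly independent. In our problem they are dependent at \emph{every} resonance, because
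\begin{equation}\label{A:dep}
  \sum_jh_j(\xi_j)\bigl(1,-\nabla h_j(\xi_j)\bigr)=(\Omega,-\xi_0-\xi_1-\xi_2).
\end{equation}

We therefore return to $L^2$. In the approach of Selberg \cite{Se}, a bilinear $L^2$ estimate is reduced by Cauchy-Schwarz to the size of an intersection of thickened surfaces, and is refined by recording where the factors concentrate and counting overlaps of thickened hypersurfaces. Away from resonances we use that volume computation directly. Near resonances we make a similar count in phase space, using the wave packet geometry of Wolff \cite{Wo} and Tao \cite{Ta1,Ta2}. The results are stated in section \ref{B}. Sections \ref{C} and \ref{D} reduce the scattering theorems to a trilinear estimate, which is proved in sections \ref{E} and \ref{F}. Some lemmas are postponed to section \ref{G}.

We fix some notation. Implicit constants may depend on the masses, the coefficients and fixed exponents. We write $\norm\cdot$ for the norm of $L^2(\R^3)$ and for operator norms, $\jb\cdot=\jb\cdot_1$, and $\Proj_\kappa$ for the multiplier with symbol $\chi_\kappa(\xi)$. For dyadic $N\ge1$, \emph{frequency $N$} refers to the annulus $N\le\jb\xi<2N$, and $\Proj_N$ is the corresponding projection.

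\begin{definition}
Let $h$ be a real symbol and $a\ge2$. A \emph{$U^a_h$ atom} is a finite sum $\sum_k\chi_{\Delta_k}(t)e^{ith(D)}g_k$, with disjoint half-open intervals $\Delta_k$ and $\sum\norm{g_k}^a\le1$. The associated atomic space is $U^a_h$. The space $V^2_h$ consists of the right continuous $u\colon\R\to L^2$ for which
$$
  \norm u_{V^2_h}=\sup_t\norm{u(t)}+\sup_{t_0<\dots<t_n}\Bigl(\sum_k\norm{e^{-it_kh(D)}u(t_k)-e^{-it_{k-1}h(D)}u(t_{k-1})}^2\Bigr)^{1/2}
$$
is finite.
\end{definition}

Let $Q_L$ be a smooth Fourier cutoff to $\abs{\tau-h(\xi)}\le L$, equal to one where $\abs{\tau-h(\xi)}\le L/2$. We use the following facts from \cite{KT} and \cite[Section 2]{HHK}, valid for $a>2$:
\begin{equation}\label{A:UV}
  \norm u_{U^a_h}+\norm{Q_Lu}_{V^2_h}+L^{1/2}\norm{u-Q_Lu}_{L^2(\R^{1+3})}\lesssim\norm u_{V^2_h}.
\end{equation}

Finally, for $\xi_0+\xi_1+\xi_2=0$ we set
$$
  E_j=\jb{\xi_j}_{m_j},\qquad v_j=\frac{\epsilon_j\xi_j}{E_j},\qquad
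  \omega_j=\omega_j(\xi_j)=\frac{\epsilon_j(\xi_j,m_j)}{E_j}\in\mathbb S^3.
$$
The points $Z_j=(E_j,\epsilon_j\xi_j)/m_j$ lie on the unit hyperboloid $\mathbb H^3$. Their hyperbolic distances satisfy $m_jm_k\cosh\rho_{jk}=E_jE_k(1-v_j\cdot v_k)$. Expanding $(h_1+h_2)^2-h_0^2$ gives
\begin{align}
  \Omega(\Omega-2h_0)&=m_1^2+m_2^2-m_0^2+2\epsilon_1\epsilon_2m_1m_2\cosh\rho_{12}\label{A:id1}\\
  &=(m_1+m_2)^2-m_0^2+\epsilon_1\epsilon_2E_1E_2\abs{\omega_1-\omega_2}^2,\label{A:id2}
\end{align}
and the indices may be permuted.

\section{Main results}\label{B}

We say that a solution \emph{scatters} if, in each time direction, its difference from some solution of the linear system tends to zero in the norm of the data space.

\subsection{Klein-Gordon systems}\label{B:1}

\begin{theorem}\label{ThmKG}
Let $s\ge1/2$. Assume that $(m_j,m_k,m_l)$ is not at threshold whenever $c_{jkl}\ne0$. Then for all sufficiently small data $(u,\partial_tu)(0)\in H^s\times H^{s-1}$, the system \eqref{KG} has a global solution $u\in C(\R;H^s)\cap C^1(\R;H^{s-1})$, and this solution scatters. It is unique in a ball of the space defined in section \ref{C}, and it is a Lipschitz function of the data, uniformly in time.
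\end{theorem}

This includes the energy space $s=1$. Two standard constructions show that neither hypothesis can be removed. Both use nonzero real $A_0,A_1,A_2\in H^\infty(\R^3)$ such that
\begin{equation}\label{B:ground}
  (-\Delta+m_j^2)A_j=A_kA_l\qquad(\{j,k,l\}=\{0,1,2\}).
\end{equation}
To find these, maximize $\int A_0A_1A_2$ over radial functions with $\norm{\jb D_{m_j}A_j}\le1$. The maximum is attained, since $H^1_{\mathrm{rad}}$ embeds compactly in $L^3$ \cite{St}. Dividing the maximizers by the maximum gives \eqref{B:ground}, and elliptic regularity gives $A_j\in H^\infty$. In the same way one solves $(-\Delta+1)A=A^2$.

Suppose first that $m_0=m_1+m_2$. For $0<\varepsilon<1$, the functions
$$
  u_j=\varepsilon^2e^{itm_j\sqrt{1-\varepsilon^2}}A_j(\varepsilon x)\qquad(j=0,1,2)
$$
solve the system with right hand sides $u_1u_2$, $u_0\overline{u_2}$, $u_0\overline{u_1}$. Their data are $O(\varepsilon^{1/2})$ in every $H^s\times H^{s-1}$.

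Next, let $\lambda=(1-v^2)^{-1/2}$. Then $u=A(\lambda(x^1-vt),x^2,x^3)$ solves $(\square+1)u=u^2$, with data of size $O(\lambda^{s-1/2})$ for $s\ge0$. So for $s<1/2$ the data tend to zero as $v\to1$.

None of these solutions scatters. Indeed, by dispersion and density, a scattering solution satisfies $\norm{\varphi*u(t)}_{L^\infty}\to0$ for every Schwartz function $\varphi$.

\subsection{The Dirac-Klein-Gordon system}

For \eqref{DKG} the null structure cancels the threshold resonance, and no condition on the masses remains.

\begin{theorem}\label{ThmDKG}
Let $M,m>0$ and $s>0$. For all sufficiently small data
$$
  (\psi,\phi,\partial_t\phi)(0)\in H^s\times H^{s+1/2}\times H^{s-1/2},
$$
the system \eqref{DKG} has a global solution, continuous with values in this space, which scatters. Uniqueness and Lipschitz dependence hold as in Theorem \ref{ThmKG}.
\end{theorem}

This removes the hypothesis $2M>m$ from \cite{BH}. Compared with \cite{CH}, we need no angular regularity, but we do not treat $s=0$.

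\subsection{A trilinear estimate without trilinear transversality}

Let $C_0\ge1$ and $\eta_0,\eta_1,\eta_2\in\R^3$. We consider real phases $\Phi_0,\Phi_1,\Phi_2$ such that
\begin{equation}\label{B:phase}
\begin{gathered}
  \abs{\nabla^n\Phi_j(\eta)}\le C_0\qquad\text{for $1\le n\le20$, $\abs{\eta-\eta_j}\le1/C_0$},\\
  \nabla^2\Phi_j(\eta_j)\ge I/C_0,\qquad
  \abs{\nabla\Phi_j(\eta_j)-\nabla\Phi_k(\eta_k)}\ge1/C_0\quad(j\ne k).
\end{gathered}
\end{equation}
The three velocities must be distinct, but they may be collinear, as in \eqref{A:dep}.

\begin{theorem}\label{ThmTri}
Let $2<a<80/39$. There exist $\delta=\delta(C_0)>0$ and $C=C(C_0,a)$ such that, if \eqref{B:phase} holds and $u_j$ has spatial Fourier support in $\abs{\eta-\eta_j}\le\delta$, then
$$
  \norm{u_0u_1u_2}_{L^1(\R^{1+3})}\le C\prod_{j}\norm{u_j}_{U^a_{\Phi_j}}.
$$
\end{theorem}

Section \ref{E} contains the proof. What matters is that $a>2$, so that by \eqref{A:UV} all three factors may lie in $V^2$. For free Schr\"odinger waves, the $L^1$ bound also follows by H\"older's inequality from the endpoint bilinear estimate for the paraboloid in the preprints \cite{Le,Ya}. We do not use those results.

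\subsection{A bilinear $L^2$ estimate at two times}

Let $0\le\zeta\le1$ be smooth, equal to one on $\abs\eta\le1$ and supported in $\abs\eta\le2$. Put
$$
  S_jf(t)=e^{it\Phi_j(D)}\zeta\bigl((D-\eta_j)/\delta\bigr)f.
$$
Fix $j\ne k$. For a bounded interval $I$ and $g\in L^2$, define
$$
  T_{I,g}\colon L^2(\R^3)\to L^2(I\times\R^3),\qquad T_{I,g}f=S_jf\cdot S_kg.
$$

\begin{theorem}\label{ThmTT}
Assume \eqref{B:phase}, and let $\delta=\delta(C_0)$ be small enough. If the distance $R=\dist(I,I')$ is at least $\frac12\max(\abs I,\abs{I'})$, then
$$
  \norm{T_{I,g}T_{I',g'}^*}\lesssim R^{-1}\norm g\norm{g'},
$$
with a constant depending only on $C_0$.
\end{theorem}

Thus the part of a wave which interacts strongly with one partner during $I$ is almost orthogonal to the part which interacts strongly with another during $I'$. This is an operator form of the $L^2$ estimate behind the wave tables of \cite{Ta1}, which were extended to general phases in \cite{Be,Ca}. We prove it in section \ref{F}.

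\section{General setup for the iteration}\label{C}

Here we deduce the scattering theorems from two dyadic estimates, by the usual method (compare \cite{HHK,Sc}). For $\omega=(v,y)\in\mathbb S^3$, define the orthogonal projections
$$
  \Pi(\omega)=\tfrac12(I-\alpha\cdot v-y\beta),\qquad
  \Pi'(\omega)=\tfrac12(I-\alpha\cdot v+y\beta).
$$

\begin{lemma}\label{LemDyadic}
Let $u_j$ have frequency $N_j$, bounded support in time, and $\norm{u_j}_{V^2_{h_j}}\le1$, for $j=0,1,2$. The signs $\epsilon_j$ are arbitrary.
\begin{enumerate}
\item If the $u_j$ are scalar and $(m_0,m_1,m_2)$ is not at threshold, then
\begin{equation}\label{C:kg}
  \Bigl|\iint u_0u_1u_2\,dt\,dx\Bigr|\lesssim\Nmin\Nmax^{1/2}.
\end{equation}
\item Let $(m_0,m_1,m_2)=(m,M,M)$. If $u_0$ is scalar, $u_1$ is a column vector with $\widehat{u_1}=\Pi(\omega_1)\widehat{u_1}$, and $u_2$ is a row vector with $\widehat{u_2}=\widehat{u_2}\Pi'(\omega_2)$, then
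\begin{equation}\label{C:dkg}
  \Bigl|\iint u_0\,u_2\beta u_1\,dt\,dx\Bigr|\lesssim N_0^{1/2}\log(2\Nmin).
\end{equation}
\end{enumerate}
\end{lemma}

Assume this for now. We split a solution of $(\square+m^2)u=F$ into the parts $u_\pm=\frac12(u\mp i\jb D_m^{-1}\partial_tu)$, which satisfy
$$
  (\partial_t\mp i\jb D_m)u_\pm=\mp\tfrac i2\jb D_m^{-1}F.
$$
With $\Pi_\pm=\Pi(\pm(D,M)/\jb D_M)$ and $\psi_\pm=\Pi_\pm\psi$, the Dirac equation becomes
$$
  (\partial_t\mp i\jb D_M)\psi_\pm=i\Pi_\pm(\phi\beta\psi).
$$
If $w=\Pi_\pm w$, then $u_2=w^\dagger$ satisfies the constraint in (ii) with $\epsilon_2=\mp1$.

Each component is placed in the space of $u\in C(\R;H^s)$ with
$$
  \norm u_{X^s_h}=\Bigl(\sum_NN^{2s}\norm{\Proj_Nu}_{V^2_h}^2\Bigr)^{1/2}<\infty,
$$
where $h$ is its symbol. For $\phi_\pm$ we replace $s$ by $s+1/2$. By $\ell^2$ duality in the definition of $V^2_h$,
$$
  \Bigl\|\int_0^te^{i(t-t')h(D)}\Proj_NF(t')\,dt'\Bigr\|_{V^2_h}\lesssim\sup_w\Bigl|\iint w^\dagger F\,dt\,dx\Bigr|.
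$$
Here $w$ runs over $U^2_h$ atoms of frequency $N$ with bounded time support, in the range of $\Pi_\pm$ in the spinor case. Such $w$ are bounded in $V^2_h$. We may cut off the factors of $F$ to a bounded interval, so Lemma \ref{LemDyadic} applies.

Associate to a scalar component the sequence $N^{1/2}\norm{\Proj_Nu}_{V^2_h}$, and to a spinor component the sequence $\norm{\Proj_N\psi}_{V^2_h}$. If $a_N,b_N$ belong to the inputs of a Duhamel term and $c_N$ to its output, then
$$
  c_N\lesssim\sum_{N',N''}k\,a_{N'}b_{N''},\qquad
  k=\begin{cases}(\Nmin/\Nmax)^{1/2}&\text{for \eqref{KG}},\\ \log(2\Nmin)&\text{for \eqref{DKG}},\end{cases}
$$
where the two largest of $N,N',N''$ are comparable. We measure sequences in $\ell^2$ with weight $N^\sigma$, where $\sigma=s-1/2\ge0$ for \eqref{KG} and $\sigma=s>0$ for \eqref{DKG}.

By symmetry let $N'\le N''$. If $N\sim N''$, the sum $\sum_{N'}k\,a_{N'}$ is bounded by the norm of $a$. If $N\ll N'\sim N''$, we use $\sum_NN^\sigma k\lesssim(N')^{2\sigma}$ and Cauchy-Schwarz. Hence the Duhamel terms are bounded bilinear maps on the iteration space.

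The contraction principle now gives existence, uniqueness and Lipschitz dependence. Each $e^{-ith(D)}\Proj_Nu(t)$ has finite quadratic variation, and so has limits as $t\to\pm\infty$. Dominated convergence in $N$ gives scattering. This proves Theorems \ref{ThmKG} and \ref{ThmDKG}, given Lemma \ref{LemDyadic}.

\section{Proof of the dyadic estimates}\label{D}

We prove Lemma \ref{LemDyadic} with the help of three lemmas, whose proofs are in section \ref{G}. The first is a Klein-Gordon form of the improved $L^4$ estimate of \cite{KlT}; see also \cite{Se,Sc}.

\begin{lemma}\label{LemL4}
Let $u$ have frequency $N$, and let $\mathcal K$ be a family of disjoint sets of diameter at most $\mu$, where $\mu>0$. Then
$$
  \Bigl\|\Bigl(\sum_{\kappa\in\mathcal K}\norm{\Proj_\kappa u}_{L^4_x}^2\Bigr)^{1/2}\Bigr\|_{L^4_t}\lesssim(\mu N)^{1/4}\norm u_{V^2_{h_j}}.
$$
\end{lemma}

The second is where Theorem \ref{ThmTri} enters. We fix $a\in(2,80/39)$.

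\begin{lemma}\label{LemRes}
Let $\mathcal R$ be the set of $(\xi_0,\xi_1,\xi_2)$ with frequencies $N_0,N_1,N_2$, sum zero, and $\abs\Omega\le c/\Nmin$. If $c>0$ is small enough, depending on the masses, and $\mathcal R\ne\emptyset$, then the following hold.
\begin{enumerate}
\item $N_0\sim N_1\sim N_2$.
\item If the masses are not at threshold, the three annuli have finite partitions $\mathcal K_j$ with these properties. Each $\kappa\in\mathcal K_j$ has $\diam\omega_j(\kappa)\lesssim1/N_0$ and occurs in $O(1)$ products $\kappa_0\times\kappa_1\times\kappa_2$ meeting $\mathcal R$. For every such product,
$$
  \Bigl\|\prod_j\Proj_{\kappa_j}u_j\Bigr\|_{L^1(\R^{1+3})}\lesssim N_0^{3/2}\prod_j\norm{\Proj_{\kappa_j}u_j}_{U^a_{h_j}}.
$$
\end{enumerate}
\end{lemma}

The third expresses the null structure of \cite{DFS}, with the mass retained as in \cite{BH,CH}.

\begin{lemma}\label{LemNull}
Let $u_1,u_2$ satisfy the constraints in Lemma \ref{LemDyadic}(ii). Partition their annuli into sets $\kappa_j$ with $\diam\omega_j(\kappa_j)\lesssim\theta$. There are matrix multipliers $R_j(D)$, with uniformly bounded symbols, such that pointwise
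$$
  \abs{\Proj_{\kappa_2}u_2\,\beta\,\Proj_{\kappa_1}u_1}\lesssim\theta\,\abs{\Proj_{\kappa_1}R_1u_1}\abs{\Proj_{\kappa_2}R_2u_2}
$$
whenever $\dist(\omega_1(\kappa_1),\omega_2(\kappa_2))\lesssim\theta$.
\end{lemma}

Let $\mathfrak I(L)$ be the integral in \eqref{C:kg} or \eqref{C:dkg} with each $u_j$ replaced by $Q_Lu_j$. The $u_j$ lie in $L^2(\R^{1+3})$, and the $Q_Lu_j$ are bounded uniformly in $L$. Hence $\mathfrak I(L)$ tends to the full integral as $L\to\infty$, and to zero as $L\to0$. Put $L_0=c/(3\Nmin)$ and let $L$ range over $2^{\Z}L_0$. The full integral equals
$$
  \mathfrak I(L_0)+\sum_{L\ge L_0}\bigl(\mathfrak I(2L)-\mathfrak I(L)\bigr).
$$
Each difference is a sum of three terms in which $\abs\Omega\le6L$. In each term, by \eqref{A:UV}, all factors are bounded in $V^2$ and one is $O(L^{-1/2})$ in $L^2(\R^{1+3})$.

\subsection{Proof of \eqref{C:kg}}

Consider one of these terms, and tile frequency space by cubes of side $\Nmin$. The lowest frequency factor occupies $O(1)$ cubes, and each cube of either remaining factor interacts with $O(1)$ cubes of the other. Apply H\"older's inequality in $x$, with the distinguished factor in $L^2$ and the other two in $L^4$. Then apply Cauchy-Schwarz over the cubes, and H\"older's inequality in $t$. By Lemma \ref{LemL4},
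\begin{equation}\label{D:high}
  \abs{\mathfrak I(2L)-\mathfrak I(L)}\lesssim L^{-1/2}(\Nmin\Nmax)^{1/2}.
\end{equation}
The sum over $L\ge L_0$ is $O(\Nmin\Nmax^{1/2})$.

Only frequencies in $\mathcal R$ contribute to $\mathfrak I(L_0)$. For disjoint sets $\kappa$ we have $(\sum_\kappa\norm{\Proj_\kappa u}_{U^a}^a)^{1/a}\le\norm u_{U^a}$, as one checks on atoms. Since $a<3$, Lemma \ref{LemRes}, H\"older's inequality and \eqref{A:UV} give
\begin{equation}\label{D:low}
  \abs{\mathfrak I(L_0)}\lesssim N_0^{3/2}\prod_j\Bigl(\sum_{\kappa\in\mathcal K_j}\norm{\Proj_\kappa Q_{L_0}u_j}_{U^a_{h_j}}^3\Bigr)^{1/3}\lesssim N_0^{3/2}.
\end{equation}
The frequencies are comparable here, so \eqref{C:kg} follows.

\subsection{Proof of \eqref{C:dkg}: large modulations}

If $L\ge L_0$, then $LN_0\gtrsim1$. So when $\abs\Omega\le6L$, \eqref{A:id2} implies
\begin{equation}\label{D:theta}
  \abs{\omega_1-\omega_2}\lesssim\theta:=\min\Bigl(1,\Bigl(\frac{L(L+N_0)}{N_1N_2}\Bigr)^{1/2}\Bigr).
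\end{equation}
Subdivide the cubes for $u_1,u_2$ according to the position of $\omega_j$ in a grid of mesh $\theta$ in $\R^4$. Each grid cell interacts with $O(1)$ others. We discard the vanishing terms, apply Lemma \ref{LemNull}, and sum over the cells by Cauchy-Schwarz before summing over the cubes. The proof of \eqref{D:high} then yields
\begin{equation}\label{D:null}
  \abs{\mathfrak I(2L)-\mathfrak I(L)}\lesssim\theta L^{-1/2}(\Nmin\Nmax)^{1/2}.
\end{equation}

Since $\Nmin\Nmax\lesssim N_1N_2$, each of the $O(\log(2\Nmin))$ terms with $L_0\le L\le\Nmin$ is $O(N_0^{1/2})$. The terms with $L>\Nmin$ have sum $O(N_0^{1/2})$. If $N_0\sim\Nmax$, this follows from $\theta\le1$. Otherwise $N_0=\Nmin$ and $N_1\sim N_2$, and it follows from $\theta\lesssim\min(1,L/\Nmax)$.

\subsection{Proof of \eqref{C:dkg}: small modulations}

It remains to show that $\abs{\mathfrak I(L_0)}\lesssim N^{1/2}$, where $N=N_0\sim N_1\sim N_2$ by Lemma \ref{LemRes}(i).

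Suppose $m\ne2M$. By \eqref{A:id2}, $\abs{\omega_1-\omega_2}\lesssim1/N$ on $\mathcal R$. Lemma \ref{LemNull} therefore applies to the partitions of Lemma \ref{LemRes} with $\theta=1/N$. It improves \eqref{D:low} by this factor, as required.

Suppose $m=2M$. The constant term in \eqref{A:id2} vanishes, so \eqref{D:theta} and \eqref{D:null} hold for $L<L_0$ as well, with $\theta\sim(L/N)^{1/2}$. If $\omega_j=(v,y)$ and $j=1,2$, then $\xi_j=Mv/y$ and $\abs y\sim1/N$. A grid cell thus confines $\xi_j$ to a set of diameter $O(\theta N^2)$. At least one of the two factors estimated in $L^4$ is a spinor. For that factor we use Lemma \ref{LemL4} with $\mu\sim\theta N^2$, gaining $(\theta N)^{1/4}$. Hence
$$
  \abs{\mathfrak I(L_0)}\le\sum_{L<L_0}\abs{\mathfrak I(2L)-\mathfrak I(L)}\lesssim N^{1/2}\sum_{L<L_0}(LN)^{1/8}\lesssim N^{1/2}.
$$
Lemma \ref{LemDyadic} follows.

\section{Proof of the trilinear estimate}\label{E}

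Here we derive Theorem \ref{ThmTri} from Theorem \ref{ThmTT}. We write $\norm\cdot_I$ for the norm of $L^1(I\times\R^3)$. It suffices to work on a bounded interval $J_*$, with constants independent of $J_*$. All intervals below lie in $J_*$. A \emph{step wave} of type $j$ is a finite sum $\sum_k\chi_{\Delta_k}S_jg_k$ with disjoint intervals $\Delta_k$.

\subsection{Detecting concentration}

Divide each half of an open interval $J$ into half-open intervals whose lengths equal their distances to $\partial J$. We call these the \emph{Whitney intervals} of $J$. Let $\mathcal W$ consist of the Whitney intervals of $n$ disjoint intervals. Each $I\in\mathcal W$ has two neighbors, and every other $I'\ne I$ satisfies $\dist(I,I')\ge\frac12\max(\abs I,\abs{I'})$. At most $2n$ members have length in any range $[\ell,2\ell)$.

Fix $j\ne k$. For each $I$ choose a \emph{partner} $g_I$ with $\norm{g_I}\le1$, and set
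$$
  A_I=\bigl(\abs I\,T_{I,g_I}^*T_{I,g_I}\bigr)^{1/2}.
$$
By Cauchy-Schwarz,
\begin{equation}\label{E:CS}
  \norm{w\cdot S_jf\cdot S_kg_I}_I\le\norm w_{L^\infty_tL^2_x}\norm{A_If}.
\end{equation}
If $I,I'$ are distinct and not neighbors, polar decomposition and Theorem \ref{ThmTT} give
\begin{equation}\label{E:AA}
  \norm{A_IA_{I'}}\lesssim\varrho(I,I'):=\frac{(\abs I\abs{I'})^{1/2}}{\dist(I,I')}.
\end{equation}
For self-adjoint operators $B_I$, Schur's test on the matrix $(B_IB_{I'})$ shows that
\begin{equation}\label{E:Schur}
  \sum_I\norm{B_If}^2\le\Bigl(\sup_I\sum_{I'}\norm{B_IB_{I'}}\Bigr)\norm f^2.
\end{equation}

\begin{lemma}\label{LemSpec}
Let $K\ge1$, $0<\gamma<1/4$ and $B_I=\min(1,A_I/K)^\gamma$. The following hold with constants independent of $K$, $\mathcal W$ and the partners.
\begin{enumerate}
\item $\sum_{I\in\mathcal W}\norm{B_If}^2\lesssim\Gamma\norm f^2$, where $\Gamma=1+nK^{-2\gamma/3}$.
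\item Let $0\le Y\le K$, and let $\mathfrak p$ be a seminorm with $\mathfrak p(f)\le\min(Y\norm f,\norm{A_If})$ for all $f$. Then $\mathfrak p(f)\lesssim K(Y/K)^{1-2\gamma}\norm{B_If}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the spectrum of $A_I$ at $\varepsilon K$. This writes $B_I$ as an operator of norm at most $\varepsilon^\gamma$ plus $C_IA_I$, where $C_I$ commutes with $A_I$ and $\norm{C_I}\le(\varepsilon K)^{-1}$. Taking $\varepsilon=(\varrho/K^2)^{1/3}$ and using \eqref{E:AA}, we find
$$
  \norm{B_IB_{I'}}\lesssim\varepsilon^\gamma+\frac{\varrho}{\varepsilon^2K^2}
  \lesssim K^{-2\gamma/3}\Bigl(\frac{\min(\abs I,\abs{I'})}{\max(\abs I,\abs{I'})}\Bigr)^{\gamma/6}.
$$
For the three remaining $I'$ we use $\norm{B_IB_{I'}}\le1$. Now \eqref{E:Schur} gives (i).

For (ii), let $f_0$ be the spectral component of $f$ with $A_I>K/2$. For $l\ge1$, let $f_l$ be the component with $2^{-l-1}K<A_I\le2^{-l}K$. Then $\norm{f_l}\lesssim2^{\gamma l}\norm{B_If}$, so
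$$
  \mathfrak p(f_l)\le\min(Y,2^{-l}K)\norm{f_l}\lesssim K(Y/K)^{1-2\gamma}2^{-\gamma l}\norm{B_If}\qquad(l\ge0).
$$
We can sum in $l$, since $\mathfrak p$ is continuous and vanishes on the kernel of $A_I$.
\end{proof}

\subsection{The case of two free waves}

Fix $2\le b<\infty$. Call a step wave $u_0=\sum\chi_{\Delta_k}S_0g_k$ \emph{normalized} if $\sum\norm{g_k}^b\le1$. We claim that
\begin{equation}\label{E:two}
  \norm{u_0\cdot S_1f_1\cdot S_2f_2}_{J_*}\lesssim1
  \qquad\text{if $u_0$ is normalized and $\norm{f_1},\norm{f_2}\le1$}.
\end{equation}
Let $K$ be the larger of $1$ and the supremum of the left hand side. It is finite by Bernstein's inequality. Set $\gamma=1/(8b)$, and define $p<1$ by $1/p=1+1/(2b)$. We will show that, for every $\mathcal W$ as above,
\begin{equation}\label{E:lp}
  \Bigl(\sum_{I\in\mathcal W}\norm{u_0\cdot S_1f_1\cdot S_2f_2}_I^p\Bigr)^{1/p}\lesssim K\Gamma^{3/2}.
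\end{equation}

This implies \eqref{E:two}. Indeed, suppose $K>1$, and choose $u_0,f_1,f_2$ for which the left side of \eqref{E:two} exceeds $K/2$. Divide $J_*$ into $n=\lceil K^{2\gamma/3}\rceil$ intervals carrying equal parts of the integral. Then $\Gamma\le3$. Since $p<1$, the left side of \eqref{E:lp} is at least $n^{1/p-1}K/2$. Thus $n\lesssim1$, and so $K\lesssim1$.

To prove \eqref{E:lp}, we apply Lemma \ref{LemSpec} to each factor in turn. Let $w$ range over normalized step waves of type $0$, and put
$$
  Y_I=\sup_{w,\ \norm g\le1}\norm{w\cdot S_1g\cdot S_2f_2}_I,\qquad
  Y_I'=\sup_w\norm{w\cdot S_1f_1\cdot S_2f_2}_I.
$$
Both are at most $K$.

First choose $w,g$, depending on $I$, which give at least $Y_I/2$. Take $(j,k)=(2,1)$ with partner $g$. By \eqref{E:CS}, the lemma applies to $\mathfrak p(f)=\norm{w\cdot S_1g\cdot S_2f}_I$ with $Y=K$. We get
$$
  Y_I\lesssim Kz_I,\qquad 0\le z_I\le1,\qquad\sum z_I^2\lesssim\Gamma.
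$$

Next choose $w$ giving at least $Y_I'/2$. Take $(j,k)=(1,2)$ with partner $f_2$, and apply the lemma to $\mathfrak p(f)=\norm{w\cdot S_1f\cdot S_2f_2}_I$ with $Y=Y_I$. We get
$$
  Y_I'\lesssim Kz_I^{1-2\gamma}y_I,\qquad0\le y_I\le1,\qquad\sum y_I^2\lesssim\Gamma.
$$

Finally consider $u_0$ on $I$. The steps contained in $I$ contribute no more than $Y_I'(\sum_{\Delta_k\subset I}\norm{g_k}^b)^{1/b}$. At most two other steps meet $I$. For these, take $(j,k)=(0,1)$ with partner $f_1$, and apply the lemma to $\mathfrak p(g)=\norm{S_0g\cdot S_1f_1\cdot S_2f_2}_I$ with $Y=Y_I'$. With the corresponding operators $B_I$, set
$$
  x_I=\Bigl(\sum_{\Delta_k\subset I}\norm{g_k}^b\Bigr)^{1/b}+\sup_k\norm{B_Ig_k}.
$$
Then
$$
  \norm{u_0\cdot S_1f_1\cdot S_2f_2}_I\lesssim K(Y_I'/K)^{1-2\gamma}x_I\lesssim Kx_I(y_Iz_I)^{1-4\gamma}.
$$
Since $b\ge2$,
$$
  \sum_Ix_I^b\lesssim1+\sum_k\Bigl(\sum_I\norm{B_Ig_k}^2\Bigr)^{b/2}\lesssim\Gamma^{b/2}.
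$$
As $1/p=1/b+1-4\gamma$, H\"older's inequality gives \eqref{E:lp}.

\subsection{The case of one free wave}

Let $J$ run over $n$ disjoint intervals, and let $f,g_J,g_J'$ have norm at most one. We claim that
\begin{equation}\label{E:one}
  \sum_J\norm{F_J}_J\lesssim n^{19/20},\qquad\text{where }F_J=S_0g_J'\cdot S_1g_J\cdot S_2f.
\end{equation}
Apply \eqref{E:lp} with $b=2$ to the Whitney intervals of a single $J$. We now know that $K\lesssim1$, so $\sum_I\norm{F_J}_I^{4/5}\lesssim1$. Hence some Whitney interval $I=I(J)$ of $J$ satisfies
$$
  \norm{F_J}_J\lesssim\norm{F_J}_{I}^{1/5}.
$$
Take $(j,k)=(2,1)$ with partner $g_J$, and now put $B_I=\min(1,A_I)$. Split the spectrum of $A_I$ at $1$. Using \eqref{E:CS} on the lower part and \eqref{E:two} on the upper part, we get $\norm{F_J}_I\lesssim\norm{B_If}$.

The $n$ selected intervals satisfy $\dist(I,I')\ge\max(\abs I,\abs{I'})$. Therefore
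$$
  \sum_{I'\ne I}\varrho(I,I')^2\lesssim\abs I\int_{\dist(t,I)\ge\abs I}\frac{dt}{\dist(t,I)^2}\lesssim1.
$$
Since $\norm{B_IB_{I'}}\le\norm{A_IA_{I'}}$, it follows from \eqref{E:AA}, \eqref{E:Schur} and Cauchy-Schwarz that $\sum_I\norm{B_If}^2\lesssim n^{1/2}$. By H\"older's inequality, $\sum_I\norm{B_If}^{1/5}\lesssim n^{9/10}n^{1/20}$. This proves \eqref{E:one}.

\subsection{The general case}

Let $u_j$ be a step wave of type $j$, built on a partition of $J_*$ into $n_j$ intervals, with all data of norm at most one. The hypotheses \eqref{B:phase} are symmetric, so we may assume $n_0\ge n_1\ge n_2$. The common refinement of the three partitions has at most $3n_0$ intervals.

There are at most $2n_1$ maximal intervals on which neither $u_1$ nor $u_2$ jumps. We apply \eqref{E:two} with $b=40$ on each of them. Alternatively, we apply \eqref{E:one} on each of the $n_2$ steps of $u_2$. Summing by H\"older's inequality, we obtain
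$$
  \norm{u_0u_1u_2}_{J_*}\lesssim\min\bigl(n_0^{1/40}n_1^{39/40},\;n_0^{19/20}n_2^{1/20}\bigr)\le(n_0n_1n_2)^{39/80},
$$
where the last step uses the geometric mean.

In a $U^a$ atom, the steps with $2^{-l-1}<\norm{g_k}\le2^{-l}$ form $2^{-l}$ times a step wave of this kind. It has $O(2^{al})$ intervals, counting those on which it vanishes. For $a<80/39$ the series $\sum_{l\ge0}2^{-l}2^{39al/80}$ converges. This proves Theorem \ref{ThmTri} for atoms, and hence in general.

\section{Proof of the bilinear estimate at two times}\label{F}

We turn to Theorem \ref{ThmTT}. Let $(j,k)=(1,2)$ and $\norm g=\norm{g'}=1$, and call the two operators $T,T'$. We may assume that both are nonzero. Bernstein's inequality gives $\norm T\norm{T'}\lesssim R$, which suffices for $R\le4/\delta^2$. So assume
$$
  r:=R^{1/2}\ge2/\delta.
$$
From here on, implicit constants are independent of $\delta$. After a time translation, $\abs t\lesssim R$ on $I\cup I'$.

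\subsection{Preliminaries}

Choose a real $\chi\in C_c^\infty((-1,1)^3)$ with $\sum_{n\in\Z^3}\chi(\cdot-n)^2=1$. For $\nu=(\xi,y)\in r^{-1}\Z^3\times r\Z^3$, define
$$
  \widehat{e_\nu}(\eta)=Cr^{3/2}\chi(r(\eta-\xi))e^{-iy\cdot\eta}.
$$
By Parseval's identity, we can choose $C$ so that $f\mapsto(f,e_\nu)_{L^2}$ is an isometry into $\ell^2$. We have $S_je_\nu=0$ unless $\abs{\xi-\eta_j}\le3\delta$, and for waves of type $j$ we keep only these indices. Integration by parts gives
$$
  \abs{S_je_\nu(t,x)}\lesssim r^{-3/2}\jb{t/R}^{10}W_j((t,x),\nu),\qquad
  W_j((t,x),\nu)=\Bigl\langle\frac{x-y+t\nabla\Phi_j(\xi)}r\Bigr\rangle^{-10}.
$$

Let $\mathcal Q$ be the set of $q=(t_q,x_q)\in r\Z^{1+3}$ with $\dist(t_q,I)\le r$, and put
$$
  \mu(q)=\sum_\nu\abs{(g,e_\nu)}^2W_2(q,\nu),\qquad
  \mathfrak m_\nu=\sum_{q\in\mathcal Q}\mu(q)W_1(q,\nu)\in(0,\infty).
$$
As in \cite{Ta1}, $\mathfrak m_\nu$ measures how much of $S_2g$ the packet $\nu$ meets during $I$. Define $\mathcal Q',\mu',\mathfrak m_\nu'$ in the same way from $I',g'$. We claim that, for finitely supported coefficients,
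\begin{equation}\label{F:claim}
  \Bigl\|T\sum_\nu c_\nu e_\nu\Bigr\|_{L^2}^2\lesssim\frac1R\sum_\nu\frac{\mathfrak m_\nu}{\mathfrak m'_\nu}\abs{c_\nu}^2.
\end{equation}
By duality, \eqref{F:claim} and its counterpart for $T'$ say that
$$
  \sum_\nu\frac{\mathfrak m'_\nu}{\mathfrak m_\nu}\abs{(T^*G,e_\nu)}^2\lesssim\frac{\norm G_{L^2}^2}R,\qquad
  \sum_\nu\frac{\mathfrak m_\nu}{\mathfrak m'_\nu}\abs{(T'^*G',e_\nu)}^2\lesssim\frac{\norm{G'}_{L^2}^2}R.
$$
The weights are reciprocal, so Cauchy-Schwarz gives
$$
  \abs{(T^*G,T'^*G')}\lesssim R^{-1}\norm G_{L^2}\norm{G'}_{L^2},
$$
which is the theorem.

\subsection{Proof of \eqref{F:claim}}

Group the packets by frequency, writing
$$
  u=S_1\sum c_\nu e_\nu=\sum_\xi u_\xi,\qquad v=S_2g=\sum_\eta v_\eta.
$$
Take a Schwartz function $\varphi$ on $\R^{1+3}$, with compact Fourier support, such that $\abs\varphi\ge1$ on $[-1,1]^4$. Fix $q\in\mathcal Q$, and set $\varphi_q=\varphi((\cdot-q)/r)$ and
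$$
  U_\xi=\sum_y\abs{c_{\xi,y}}W_1(q,(\xi,y)),\qquad V_\eta=\sum_y\abs{(g,e_{\eta,y})}W_2(q,(\eta,y)).
$$
By Cauchy-Schwarz, $\sum_\eta V_\eta^2\lesssim\mu(q)$. The packet bound and the decay of $\varphi$ give
$$
  \norm{\varphi_qu_\xi v_\eta}_{L^2(\R^{1+3})}\lesssim r^{-1}U_\xi V_\eta.
$$

The Fourier support of $\varphi_qu_\xi v_\eta$ lies within $O(1/r)$ of $(\Phi_1(\xi)+\Phi_2(\eta),\xi+\eta)$. Suppose that the supports for $(\xi,\eta)$ and $(\xi',\eta')$ meet. Then $\xi,\eta,\xi'$ determine $\eta'$ up to $O(1)$ choices, and
\begin{equation}\label{F:surface}
  \Phi_1(\xi)+\Phi_2(\eta)-\Phi_1(\xi')-\Phi_2(\xi+\eta-\xi')=O(1/r).
\end{equation}
Using $2V_\eta V_{\eta'}\le V_\eta^2+V_{\eta'}^2$ and symmetry, we conclude that
\begin{equation}\label{F:local}
  \norm{\varphi_quv}_{L^2}^2\lesssim\frac1R\sum_\eta V_\eta^2\sum_{\xi,\xi'\text{ as in \eqref{F:surface}}}U_\xi U_{\xi'}.
\end{equation}

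Put $w=\nabla\Phi_1(\eta_1)-\nabla\Phi_2(\eta_2)$. The left side of \eqref{F:surface} has gradient $w+O(\delta)$ in $\xi$, and $-w+O(\delta)$ in $\xi'$. So if $\eta$ and one of $\xi,\xi'$ are fixed, the other lies in a thickened surface $\Sigma\subset r^{-1}\Z^3$ satisfying
\begin{equation}\label{F:flat}
  \abs{w\cdot(\xi-\tilde\xi)}\lesssim\delta\abs{\xi-\tilde\xi}+1/r\qquad(\xi,\tilde\xi\in\Sigma).
\end{equation}
Define
$$
  X_\xi=\sum_y\frac{\abs{c_{\xi,y}}^2}{\mathfrak m'_{\xi,y}}W_1(q,(\xi,y)),\qquad
  Y_\xi=\sum_y\mathfrak m'_{\xi,y}W_1(q,(\xi,y)).
$$
Then $U_\xi^2\le X_\xi Y_\xi$, and so $2U_\xi U_{\xi'}\le X_\xi Y_{\xi'}+X_{\xi'}Y_\xi$. We show below that
\begin{equation}\label{F:overlap}
  \sum_{\xi\in\Sigma}Y_\xi\lesssim1\qquad\text{whenever \eqref{F:flat} holds}.
\end{equation}
Given this, the right side of \eqref{F:local} is $O(R^{-1}\mu(q)\sum_\xi X_\xi)$. Summing over $q\in\mathcal Q$ yields \eqref{F:claim}.

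\subsection{Proof of \eqref{F:overlap}}

Insert the definitions of $\mathfrak m'$ and $\mu'$, and sum first over $y$ and over the spatial part of $q'\in\mathcal Q'$. Both sums are convolutions of weights $\jb\cdot^{-10}$ on a three-dimensional lattice. With $t=t_{q'}-t_q$, we get
$$
  \sum_{\xi\in\Sigma}Y_\xi\lesssim\sum_{\eta,z}\abs{(g',e_{\eta,z})}^2\sum_{\xi\in\Sigma}\;\sum_{t\in r\Z,\ \abs t\sim R}\Bigl\langle\frac{P(t,\xi)+x_*}r\Bigr\rangle^{-10},
$$
where
$$
  P(t,\xi)=t\bigl(\nabla\Phi_1(\xi)-\nabla\Phi_2(\eta)\bigr),\qquad x_*=z-x_q-t_q\nabla\Phi_2(\eta).
$$
It therefore suffices to show that any ball of radius $r$ contains $P(t,\xi)$ for only $O(1)$ pairs $(t,\xi)$.

Given two pairs, put $\lambda=t-\tilde t$, $Z=t(\xi-\tilde\xi)$ and $H=\nabla^2\Phi_1(\eta_1)$. By Taylor's formula and \eqref{F:flat},
$$
  P(t,\xi)-P(\tilde t,\tilde\xi)=\lambda w+HZ+O\bigl(\delta(\abs\lambda+\abs Z)\bigr),\qquad
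  \abs{w\cdot Z}\lesssim\delta\abs Z+r.
$$
We have $w\cdot H^{-1}(\lambda w+HZ)=\lambda\,w\cdot H^{-1}w+w\cdot Z$, and $w\cdot H^{-1}w\gtrsim1$ by \eqref{B:phase}. Solving first for $\lambda$ and then for $Z$, we find
$$
  \abs\lambda+\abs Z\lesssim\abs{\lambda w+HZ}+\abs{w\cdot Z}.
$$
For small $\delta=\delta(C_0)$ the error terms can be absorbed, leaving
$$
  \abs{t-\tilde t}+R\abs{\xi-\tilde\xi}\lesssim\abs{P(t,\xi)-P(\tilde t,\tilde\xi)}+r.
$$
Since $t\in r\Z$, $\xi\in r^{-1}\Z^3$ and $R=r^2$, this gives the required count. Theorem \ref{ThmTT} is proved.

\section{Proofs of lemmas}\label{G}

\subsection{Proof of Lemma \ref{LemL4}}

First let $u=e^{it\jb D_m}f$, with $\widehat f$ supported in one set $\kappa$ at frequency $N$. By Plancherel and Cauchy-Schwarz,
$$
  \norm{u^2}_{L^2}^2\lesssim\norm f^4\sup_{\tau,\ \eta\ne0}\int_{\kappa\cap(\eta-\kappa)}\delta_0(\tau-E-E')\,d\xi,
$$
where $E=\jb\xi_m$, $E'=\jb{\eta-\xi}_m$, and $\delta_0$ is the point mass.

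As in \cite{Se}, we slice by the spheres centered at $0$ and $\eta$. After integration in the angle about $\eta$, the volume element is $2\pi EE'\,dE\,dE'/\abs\eta$. Moreover,
$$
  \abs{E-E'}=\frac{\abs{\eta\cdot(\xi-(\eta-\xi))}}{E+E'}\lesssim\frac{\abs\eta\mu}N.
$$
So when $E+E'=\tau$, the variable $E$ lies in an interval of length $O(\abs\eta\mu/N)$. The integral is therefore $O(\mu N)$, and $\norm u_{L^4}\lesssim(\mu N)^{1/4}\norm f$.

Minkowski's inequality now gives the lemma for free waves, and conjugation covers the other sign. Adding fourth powers over the steps gives it for $U^4$ atoms. The general case follows from \eqref{A:UV}.

\subsection{Proof of Lemma \ref{LemRes}}

For (i), relabel so that $N_0=\Nmax$ and $N_1=\Nmin$. Then $N_2\sim\Nmax$, and \eqref{A:id1} gives
$$
  \frac{\Nmax}{\Nmin}\lesssim E_1E_2(1-\abs{v_1})\le m_1m_2\cosh\rho_{12}\lesssim1+c\frac{\Nmax}{\Nmin}.
$$
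For small $c$ this proves (i).

For (ii), we use \eqref{A:id1} again. On $\mathcal R$ it now gives
$$
  \cosh\rho_{12}=\frac{\abs{m_0^2-m_1^2-m_2^2}}{2m_1m_2}+O(c).
$$
The fraction equals one only at threshold. The same applies to the other pairs. After decreasing $c$, we therefore have $\rho_{jk}\sim1$ on $\mathcal R$ for all $j\ne k$.

Partition $\mathbb H^3$ into the Voronoi cells of a maximal $\delta'$-separated set, where $\delta'$ is a small constant chosen below. Let $\mathcal K_j$ be the pullback of this partition under $\xi_j\mapsto Z_j$. Since the $\rho_{jk}$ are bounded on $\mathcal R$, each cell occurs in $O(1)$ relevant products. Two frequencies with the same mass and sign, at hyperbolic distance $\rho$, satisfy $EE'\abs{\omega-\omega'}^2=2m_j^2(\cosh\rho-1)$. This gives the bound on $\diam\omega_j(\kappa)$.

It remains to prove the $L^1$ estimate. Fix a point of $\mathcal R$ in $\kappa_0\times\kappa_1\times\kappa_2$. Conjugate the factors with $\epsilon_j=-1$, so that all symbols become $\jb p_{m_j}$, with $p=\epsilon_j\xi$. Rotate so that the spatial part of $Z_0$ lies on the nonnegative first axis. Put $\lambda=E_0/m_0\sim N_0$ and $\sigma=1/\lambda\in(0,1]$. Writing $x=(x^1,x')$, set
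$$
  \tilde u(t,x)=\lambda^{-1/2}u(\lambda t,\;x^1/\lambda-\lambda t,\;x').
$$
This preserves $L^2_x$ norms, and multiplies the $L^1$ norm of a triple product by $\lambda^{-3/2}$. The new frequency is $\eta=(p^1/\lambda,p')$. Atoms are mapped to atoms for the phase
$$
  \Phi_j(\eta)=\lambda\bigl(\jb p_{m_j}-p^1\bigr)=\frac{m_j^2+\abs{\eta'}^2}{\eta^1+\sqrt{(\eta^1)^2+\sigma^2(m_j^2+\abs{\eta'}^2)}}.
$$
So we need only check that Theorem \ref{ThmTri} applies with a uniform $C_0$.

The last expression is smooth in $(\eta,\sigma)$ on the open set $\mathcal O=\{\sigma\ne0\text{ or }\eta^1>0\}$. Its Hessian in $\eta$ is positive definite there. For $\sigma\ne0$ this is inherited from $\jb p_{m_j}$. For $\sigma=0$, the Hessian is the quadratic form
$$
  z\mapsto\frac{m_j^2(z^1)^2}{(\eta^1)^3}+\frac{\abs{z'-z^1\eta'/\eta^1}^2}{\eta^1}.
$$
Also, $\Phi_j(\eta)=m_j\Psi_\sigma(\eta/m_j)$, where $\Psi_\sigma$ is strictly convex and independent of $j$. Hence $\nabla\Phi_j(\eta_j)=\nabla\Phi_l(\eta_l)$ only if $\eta_j/m_j=\eta_l/m_l$.

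Let $k$ be the momentum corresponding to $p$ in the rest frame of $Z_0$. Then
\begin{equation}\label{G:boost}
  \eta^1=k^1+\sqrt{1-\sigma^2}\,\jb k_{m_j},\qquad\eta'=k'.
\end{equation}
For every $\sigma\in[0,1]$, this gives a point $(\eta,\sigma)\in\mathcal O$. The map $k/m_j\mapsto\eta/m_j$ is injective and independent of $j$. Since $\rho_{jl}\sim1$, the momenta $(k_0,k_1,k_2)$ of the chosen point lie in a fixed compact set on which the $k_j/m_j$ are pairwise distinct. By compactness in $(k_0,k_1,k_2,\sigma)$, \eqref{B:phase} holds with $C_0$ depending only on the masses.

Finally, by \eqref{G:boost}, each $\kappa_j$ has diameter $O(\delta')$ in the variable $\eta$. We choose $\delta'$ so that this is at most $\delta(C_0)$, and Theorem \ref{ThmTri} gives (ii).

\subsection{Proof of Lemma \ref{LemNull}}

The anticommutation relations give, for $\omega=(v,y)\in\mathbb S^3$,
$$
  \Pi'(\omega)\beta\Pi(\omega)=\tfrac14\bigl(I-(\alpha\cdot v-y\beta)^2\bigr)\beta=0.
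$$
Choose a point $\omega_\kappa\in\omega_j(\kappa)$ for each cell. Let $\mathcal E_1$ be the multiplier with symbol $\Pi(\omega_1)-\Pi(\omega_\kappa)$ on $\kappa$. Let $\mathcal E_2$ be the multiplier, acting from the right, with symbol $\Pi'(\omega_2)-\Pi'(\omega_\kappa)$ on $\kappa$. Both symbols are $O(\theta)$. With $w_j=\Proj_{\kappa_j}u_j$,
$$
  w_2\beta w_1=w_2\Pi'(\omega_{\kappa_2})\beta\Pi(\omega_{\kappa_1})w_1+(\mathcal E_2w_2)\beta\Pi(\omega_{\kappa_1})w_1+w_2\beta\,\mathcal E_1w_1.
$$
The matrix in the first term is $O(\abs{\omega_{\kappa_1}-\omega_{\kappa_2}})=O(\theta)$. The lemma follows, with the $\C^8$-valued functions $R_ju_j=(u_j,\theta^{-1}\mathcal E_ju_j)$.

\end{document}
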